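\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ind}{\mathbb I}

\title{Heavy-Traffic Insensitivity of Join-the-Shortest-Queue\\ with Processor-Sharing Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2007, Gupta, Harchol-Balter, Sigman and Whitt found by simulation that join-the-shortest-queue (JSQ) with processor-sharing servers is almost unaffected by the service time distribution. This paper proves that the insensitivity becomes exact in heavy traffic. With $N$ servers and load $\lambda$, we couple the stationary queue lengths to one geometric random variable, whose law depends only on $\lambda$, with total mean error $o(1/(1-\lambda))+O(N)$. For fixed $N$, this holds for every service time distribution with a finite moment of some order above two. If the hazard rate is bounded, it holds uniformly in $N$. The mean response time is then asymptotic to $1/(N(1-\lambda))$ whenever $N(1-\lambda)\to0$, and it is within a constant factor of its value under exponential service for all $N$ and all $\lambda\ge1/2$. The main tool is a strong maximum principle for the sample paths of JSQ, which gives state-space collapse without monotonicity or a phase-type representation.
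\end{abstract}

\section{Introduction}
A basic model of a server farm has a dispatcher that sends each job to a server with the fewest jobs (JSQ), and servers that divide their capacity equally among their jobs (processor sharing, or PS). Job sizes in such systems are far from exponential, so it matters whether predictions made with exponential sizes can be trusted. For one PS server they can. Its stationary queue length depends on the service time distribution only through the mean, a property called \emph{insensitivity} \cite{Kelly}. JSQ routing destroys the product form behind this fact. Nevertheless, Gupta, Harchol-Balter, Sigman and Whitt \cite{GHSW} observed that very different distributions give almost the same mean response time. To our knowledge, this \emph{near-insensitivity} has remained an empirical observation for general service times, even for two servers in heavy traffic.

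Liu, Gong and Ying \cite{LGY} asked in what sense JSQ and related algorithms are insensitive. For first-in-first-out (FIFO) servers with finite buffers and Coxian service times, they proved that waiting disappears in the sub-Halfin--Whitt regime, where the spare capacity is much larger than $\sqrt N$. In that regime the distribution becomes irrelevant because queues do not form. When queues do form, FIFO is sensitive, since its heavy-traffic limit involves the variance of the service time \cite{GXD}. This leads to the following question:
\begin{center}\em
Is JSQ with processor sharing insensitive when the queues are long?
\end{center}

\subsection{Main Contributions}
We show that it is. Theorem~\ref{thm:main} compares JSQ in steady state with one PS server that has the combined speed of the $N$ servers and receives the same jobs. For fixed $N$, it gives the heavy-traffic limit of the joint queue-length distribution, and of the mean response time, under only a moment condition of order $2+\epsilon$. Deterministic and other lattice distributions are included. When the hazard rate is bounded, the estimate is uniform in $N$. This case contains every Coxian distribution, the lognormal distributions, and the Pareto distributions with finite variance. The limits do not depend on the distribution.

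The difficulty is state-space collapse. A PS server stores the pattern of its past arrivals in the remaining sizes of its jobs, and JSQ turns each burst of departures into a burst of arrivals. Such feedback could conceivably sustain oscillations of the same order as the queues. We exclude them with a \emph{strong maximum principle}: on the fluid scale, the population can approach its supremum only after it has stayed near that supremum for a long time. Conservation of work then forces the population to be constant.

Our constants come from a compactness argument and are not explicit. When $N(1-\lambda)$ does not tend to zero, we prove insensitivity of the mean response time only up to a constant factor.

\subsection{Related Work}
The closest work is \cite{GHSW}, which develops an approximation for exponential sizes, proves exact insensitivity among mixtures of an exponential distribution and an atom at zero, and treats other distributions by simulation. Selen, Adan and Kapodistria \cite{SAK} report similar simulations for unequal servers. Exactly insensitive routing policies are studied in \cite{BJP}, and JSQ is not one of them. For power-of-$d$ routing with PS, large-system insensitivity is derived in \cite{BLP} under an independence hypothesis. Bramson \cite{Bramson11} proved stability of JSQ under all non-idling disciplines. He also showed that some disciplines make JSQ much worse than random routing, so a performance bound must use the discipline.

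Heavy-traffic results for JSQ with exponential sizes or FIFO service go back to \cite{FS} and include \cite{ES,GXD}. For exponential sizes, Gupta and Walton \cite{GW} found the limit when $N\to\infty$ and $N(1-\lambda)$ is constant. For a single PS server with general sizes, diffusion limits were proved by Gromoll \cite{Gromoll} and by Lambert, Simatos and Zwart \cite{LSZ}. Their arguments use the fact that all jobs are served at the same rate, which fails with several servers.

We borrow several ideas. Deriving collapse from the long-run behavior of fluid limits follows \cite{Bramson98,Gromoll}. Combining collapse with a stationary drift identity follows \cite{ES}. Discarding unlikely states in stages and then comparing with a single server follows \cite{LGY}. Propagating a maximum backward along the support of a distribution is a classical step in the proof of the renewal theorem \cite[Chapter XI]{Feller}. What is new here is that such an argument applies to the nonlinear dynamics of JSQ with PS.

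\section{Model and State Representation}
There are $N$ PS servers with unit speed and unlimited buffers. Jobs arrive as a Poisson process of rate $\lambda N$, with $1/2\le\lambda<1$. Each job joins a server with the fewest jobs, and ties are broken uniformly at random. Job $j$ has arrival time $t_j$ and size $S_j>0$. The sizes are independent copies of a random variable $S$ with distribution $G$ and mean one. We write
\[
\delta=1-\lambda,\qquad \theta=\E[S^2]/2\ge1/2.
\]

Let $Q_i(t)$ be the number of jobs at server $i$, and let $X(t)=\sum_iQ_i(t)$. A subcritical JSQ system with Poisson arrivals is positive Harris recurrent under any non-idling discipline \cite{Bramson11}. Since gaps between arrivals can be arbitrarily long, the system regenerates at its empty times, with cycles of finite mean length. We use the stationary process on the whole time line, and omit the time argument when it is $0$. By Little's law, the mean response time is $\bar T=\E[X]/(\lambda N)$.

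The \emph{pooled system} is one PS server of speed $N$ that receives the same jobs at the same times. For every $G$, its stationary queue length $X^*$ satisfies \cite{Kelly}
\begin{equation}\label{eq:geom}
\Prob(X^*=n)=(1-\lambda)\lambda^n,\qquad n\ge0.
\end{equation}

From now on we slow time down by the factor $N$. Jobs then arrive at rate $\lambda$, each server has speed $1/N$, and the pooled system is exactly the case $N=1$. Stationary queue lengths are unchanged. Only $\bar T$ is still expressed in the original units.

\section{Main Results}
Fix $p\in(2,3]$, $B\ge1$ and $h\ge1$. We call a system \emph{admissible} if $\E[S^p]\le B$ and at least one of the following holds:
\begin{itemize}
\item[(A)] $N\le h$;
\item[(B)] $G$ has a density, and its hazard rate is at most $h$.
\end{itemize}
All systems below are admissible, so $\theta\le B$. Constants may depend on $p,B,h$, on an accuracy $\epsilon$ and on a moment order $k$. They do not otherwise depend on $N$, $\lambda$ or $G$. Define
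\[
\gamma=\frac{p-2}{6},\qquad \beta=\frac{\gamma}{1+\gamma},\qquad y=\delta^{-(1-\gamma)},\qquad c=\frac1{28y},\qquad r=16B\,\delta^{1+3\gamma}.
\]
A job is \emph{short} if its size is at most $y$, and \emph{long} otherwise. Let $V(t)$ be the total remaining work of the short jobs. The first theorem says that $V$ determines the whole vector of queue lengths.

\begin{theorem}[High Probability Bound]\label{thm:ssc}
For every $\epsilon>0$ there are constants $L$, $\delta_0>0$ and $C_k$, $k\ge1$, with the following property. If $\delta\le\delta_0$ and $U\ge K:=LN+\delta^{-(1-\gamma/2)}$, then for every $k$,
\[
\Prob\left(V(0)\le U,\ \sup_{-U\le t\le0}\ \sum_{i=1}^N\left|Q_i(t)-\frac{V(0)}{\theta N}\right|>\epsilon U\right)\le C_kU^{-k}.
\]
\end{theorem}

\begin{theorem}[Insensitivity]\label{thm:main}
For every $\epsilon>0$ there is a constant $C$ such that every admissible system satisfies
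\[
\E\left[\sum_{i=1}^N\left|Q_i-\frac{X^*}{N}\right|\right]\le\frac{\epsilon}{1-\lambda}+CN.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(i)] Along any sequence of admissible systems with $N(1-\lambda)\to0$, we have $N(1-\lambda)\bar T\to1$. For any fixed number $m$ of servers,
\[
N(1-\lambda)\,(Q_1,\dots,Q_m)\Rightarrow(\mathbf e,\dots,\mathbf e),
\]
where $\mathbf e$ is a single exponential random variable with mean one.
\item[(ii)] There is a constant $C$ such that every admissible system satisfies
\[
\frac1C\left(1+\frac1{N(1-\lambda)}\right)\le\bar T\le C\left(1+\frac1{N(1-\lambda)}\right).
\]
\end{itemize}
\end{corollary}

\begin{remark}
The corollary also applies to exponential sizes. Hence the ratio of $\bar T$ to its value under exponential sizes is bounded above and below, and it tends to one as $N(1-\lambda)\to0$. Under (B), $N$ may grow arbitrarily fast compared with $1/(N(1-\lambda))$.
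\end{remark}

\begin{remark}
The term $CN$ is needed, because $\E[X]\ge\lambda N$. The condition $N(1-\lambda)\to0$ in (i) cannot be replaced by boundedness: for exponential sizes, $N\to\infty$ and constant $N(1-\lambda)$, the limit differs from that of the pooled system \cite{GW}.
\end{remark}

Section~\ref{sec:dyn} records the properties of the dynamics that we use, and Section~\ref{sec:idea} explains the maximum principle. The theorems are proved in Sections~\ref{sec:ssc} and~\ref{sec:main}.

\section{System Dynamics}\label{sec:dyn}
Put $Y_i=NQ_i$ and $M=\min_iY_i$, so that $M\le X$. A job at server $i$ is served at rate $1/Y_i$. A queue can grow only when it is shortest. By considering the last arrival to a server, we obtain
\begin{equation}\label{eq:jsq}
Y_i(t)\le N+\sup_{s\le s'\le t}M(s')\quad\text{if server $i$ has an arrival in $[s,t]$.}
\end{equation}

Let $A(t)$ be the number of arrivals in $(-t,0]$, and let $F(t)$ be the total size of the short jobs among them. The total speed is one, so
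\begin{equation}\label{eq:work}
V(-t)\le V(0)+t-F(t),\qquad t\ge0.
\end{equation}

Let $H$ be the number of long jobs present, and $\nu$ the total rate at which they are served. Let $\Psi$ be $\nu$ plus the fraction of idle servers. Between arrivals, $V$ decreases at rate $1-\Psi$. Since $(1-\gamma)(1+5\gamma)\ge1+3\gamma$,
\begin{equation}\label{eq:tail}
\E[(4S)^{1+\gamma};S>y]\le16B\,y^{-(1+5\gamma)}\le r.
\end{equation}
Write $S'=S\,\Ind\{S\le y\}$ and $\delta'=1-\lambda\E[S']\in[\delta,\delta+r]$. All work that arrives in a regeneration cycle is done in that cycle, so
\begin{equation}\label{eq:rates}
\E[\nu]=\lambda\E[S;S>y]\le r,\qquad \E[\Psi]=\delta'.
\end{equation}

\section{A Strong Maximum Principle}\label{sec:idea}
This section is informal. The precise statement is Lemma~\ref{lem:max}.

\subsection{Peaks and plateaus}
Take $\lambda\approx1$ and ignore fluctuations in the input. Suppose that the supremum of $X$ over the past is $u\gg N$. By \eqref{eq:jsq}, each job is served at rate at least about $1/u$. The system is therefore dominated, job by job, by an infinite-server queue that serves every job at rate $1/u$. That queue holds $u$ jobs and $\theta u$ units of work.

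Now suppose that $X(b)=u$. Almost every job in the infinite-server queue at time $b$ must then still be in the real system. This includes jobs of size close to $s_0$ that arrived just after $b-us_0$, for any $s_0$ in the support of $G$. Had $X$ been below $u$ when they arrived, JSQ would have placed them in shorter queues, and they would have finished early. Hence $X(b-us_0)=u$. Repeating the argument produces long intervals on which $X=u$.

At the end of such an interval the workload is $\theta u$. At critical load the workload cannot decrease, so it equals $\theta u$ from then on. This is possible only if almost every job is served at rate exactly $1/u$, which means that the queues are equal and constant.

\subsection{An illustrative example}
Let $N=2$ and $S\equiv1$. The argument so far gives only isolated peaks, at $b-u,b-2u,\dots$. Suppose that $X$ dips below $u$ at times arbitrarily soon after $b-u$. Choose three dips, each much closer to $b-u$ than the previous one. In each dip, pick an arriving job that is still present at time $b$. Two of the three jobs share a server. The earlier job is then accelerated during the later dip and leaves before $b$, a contradiction. So each interval of peaks is preceded by a strictly longer one, and compactness gives intervals of arbitrary length.

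\section{Proof of Theorem~\ref{thm:ssc} based on the Maximum Principle}\label{sec:ssc}
Lemmas~\ref{lem:env}--\ref{lem:short} remove the influence of the distant past, and Lemma~\ref{lem:max} is the maximum principle. All four are proved in Appendix~\ref{app:one}. We write $\|\cdot\|_k$ for the $L^k$ norm.

\subsection{A coarse bound on the population}
Let $Z$ be the smallest $z\ge1$ such that $N+X(-t)\le z(1+t/z)^\beta$ for all $t\ge0$.

\begin{lemma}\label{lem:env}
There is a constant $C_0$ such that $\Prob(Z>z)\le C_kz^{-k}$ for all $k$ and all $z\ge R_0:=C_0(N/\delta+\delta^{-2-\gamma})$. Moreover, $\|Z\|_k\le C_k(N+\|X\|_k)$ for $k>1/\beta$.
\end{lemma}

\subsection{A bound on the number of long jobs}
\begin{lemma}\label{lem:long}
There is a random variable $\Gamma\ge0$ with $\Prob(\Gamma>x)\le e^{-x}$ such that, for all $t\ge0$, at most $\Gamma+2rZ+4rt$ long jobs are present at some time in $[-t,0]$.
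\end{lemma}

\subsection{A bound on the sojourn times of short jobs}
\begin{lemma}\label{lem:short}
Suppose that $N\le U$, $V(0)\le U$, $H(-t)\le U+ct$ for all $t\ge0$, and
\begin{equation}\label{eq:input}
|A(t)-t|\le U+ct,\qquad F(t)\ge t-U-ct\qquad\text{for all }t\ge0.
\end{equation}
Then every short job $j$ present at a time $t\in[-yU,0]$ satisfies $t-t_j\le47US_j$.
\end{lemma}

\subsection{Collapse of regular sample paths}
Let $\mathcal F$ be the class of measurable functions on $(-\infty,0]\times[0,\infty)$ that satisfy $|f(t,s)|\le a(1+s)\Ind\{|t|\le a(1+s)\}$ for some $a$. Fix continuous functions $f_1,f_2,\ldots\in\mathcal F$ with the following property. If measures satisfy $\xi_n(f_l)\to\xi(f_l)$ for every $l$, with all integrals finite, then $\xi_n(f)\to\xi(f)$ for every $\xi$-a.e.\ continuous $f\in\mathcal F$. For example, take the products of $(1+s)\min\{1,(a+1-|t|/(1+s))^+\}$, $a\in\mathbb N$, with a countable family of bounded continuous functions that contains $1$ and determines weak convergence. Write $\xi_G(dt,ds)=dt\,G(ds)$.

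Consider a sequence of deterministic sample paths on $(-\infty,0]$, with each job labeled short or long. The $n$th path has $N_n$ servers and a scale $U_n$, where $N_n/U_n\to0$. \emph{Measure its time in units of $U_n$}, and let $\xi_n$ put mass $1/U_n$ at $(t_j,S_j)$ for each short job. We call the sequence \emph{regular} if:
\begin{itemize}
\item[(R1)] $\xi_n(f_l)\to\xi_G(f_l)$ for all $l$, where $G$ is a distribution on $[0,\infty)$ with mean one and finite second moment $2\theta$;
\item[(R2)] for each $T$, only $o(U_n)$ long jobs are present at some time in $[-T,0]$;
\item[(R3)] for each $T$ and all large $n$, every short job present at a time $t\in[-T,0]$ satisfies $t-t_j\le47S_j$.
\end{itemize}

\begin{lemma}\label{lem:max}
Consider a regular sequence for which $N_n$ is constant or $G$ has a density. Then
\[
\sup_{-1\le t\le0}\ \frac1{U_n}\sum_i\left|Q_i(t)-\frac{V(0)}{\theta N_n}\right|\longrightarrow0.
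\]
\end{lemma}

\subsection{Proving Theorem~\ref{thm:ssc}}
Let $\xi$ put mass $1/U$ at $(t_j/U,S_j)$ for each short job with $t_j\le0$. For $\eta\in(0,1)$, let $\mathcal E(\eta)$ be the event on which \eqref{eq:input} holds and
\begin{equation}\label{eq:good}
\max_{l\le1/\eta}|\xi(f_l)-\xi_G(f_l)|\le\eta,\qquad \Gamma+2rZ\le\eta U.
\end{equation}
We claim that for some $\eta$, whenever $\delta\le\eta$ and $U\ge N/\eta$, the event in Theorem~\ref{thm:ssc} is almost surely disjoint from $\mathcal E(\eta)$.

If not, take $\eta_n\to0$ and a sample path in both events for each $n$, coming from a system with distribution $G_n$. Along a subsequence, $G_n$ converges weakly to some $G$. Since $p>2$, the first two moments converge, and $\xi_{G_n}(f_l)\to\xi_G(f_l)$ for each $l$. Along a further subsequence, either $N_n$ is constant, or every $G_n$ has a density bounded by $h$, and then so does $G$. Condition (R1) follows from \eqref{eq:good}. Condition (R2) follows from \eqref{eq:good} and Lemma~\ref{lem:long}, because $r\to0$. For large $n$ we have $4r\le c$, so $H(-t)\le U+ct$, and Lemma~\ref{lem:short} gives (R3) because $y\to\infty$. This contradicts Lemma~\ref{lem:max} and proves the claim.

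Fix such an $\eta$ and put $L=1/\eta$. We bound the probability of $\mathcal E(\eta)^c$ for $U\ge K$ and small $\delta$.

First, $U\xi(f_l)$ is a sum over a Poisson process. For $l\le1/\eta$, its terms are bounded by $Cy$, and its variance is at most $CU\E[(1+S)^3;S\le y]\le CUy$. Its mean is within $C(\delta+y^{2-p})U\le\eta U/2$ of $U\xi_G(f_l)$. By Bernstein's inequality, the first part of \eqref{eq:good} fails with probability at most $Ce^{-U/(Cy)}$.

Second, $\eta U/(4r)\ge\max\{U,R_0\}$ for small $\delta$. By Lemmas~\ref{lem:env} and~\ref{lem:long}, the second part of \eqref{eq:good} fails with probability at most $e^{-\eta U/2}+C_kU^{-k}$.

Third, $\delta\le\delta'\le c/2$ for small $\delta$. With $\sigma=c/(2\theta)\le c$, the processes
\[
e^{\sigma(A(t)-t-ct)},\qquad e^{\sigma(t-A(t)-ct)},\qquad e^{\sigma(t-F(t)-ct)}
\]
are supermartingales, because $e^\sigma\le1+\sigma+\sigma^2$ and $e^{-x}\le1-x+x^2/2$ for $x\ge0$. Hence \eqref{eq:input} fails with probability at most $3e^{-\sigma U}\le3e^{-U/(Cy)}$.

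Finally, $U\ge\delta^{-(1-\gamma/2)}$ implies $U/y\ge U^{\gamma/2}$. All three bounds are therefore at most $C_kU^{-k}$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Fix $\epsilon\le1/(32Bh)$ and an integer $k>1/\beta$. Theorem~\ref{thm:ssc} remains true, with the same constants $C_k$, if we increase $L$ or decrease $\delta_0$. We assume $\delta\le\delta_0$ until the last step.

\subsection{Coupling with a Single Server System}
Since $V\le yZ$, Lemma~\ref{lem:env} shows that $V$ has moments of all orders. The stationary drift of $V^{m+1}$ is zero, that is, $(m+1)\E[V^m(1-\Psi)]=\lambda\E[(V+S')^{m+1}-V^{m+1}]$, with $S'$ independent of $V$. Equivalently,
\begin{equation}\label{eq:drift}
\delta'\E[V^m]=\E[V^m\Psi]+\frac{\lambda}{m+1}\sum_{l=2}^{m+1}\binom{m+1}{l}\E[(S')^l]\,\E[V^{m+1-l}].
\end{equation}
Let $W=\sup_{t\ge0}(F(t)-t)$, the stationary workload of a unit-speed server that receives only the short jobs. By \eqref{eq:work}, $V\ge W$. The Pollaczek--Khinchine formula gives $\E[W]=\lambda\E[(S')^2]/(2\delta')\le\theta/\delta$. Subtracting this from \eqref{eq:drift} with $m=1$ yields
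\begin{equation}\label{eq:gap}
\E|V-W|=\E[V\Psi]/\delta'.
\end{equation}

\subsection{Bounding the Capacity Lost to Idleness and Long Jobs}
Theorem~\ref{thm:ssc} allows a small fraction of the servers to be idle when $V$ is large. This is too weak for \eqref{eq:gap}, so we sharpen it. Let $\Phi$ be the fraction of servers with $Y_i\le V/(16\theta)$. The next two lemmas are proved in Appendix~\ref{app:two}.

\begin{lemma}\label{lem:low}
If $L$ is large enough, then $\E[V^m\Phi;V>K]\le\epsilon K^{m-1}$ for $m=1$ and $m=k$.
\end{lemma}

\begin{lemma}\label{lem:mom}
If in addition $\delta_0$ is small enough, then $\|V\|_k+\|X\|_k\le C(K+1/\delta)$.
\end{lemma}

We have $0\le\nu\le1$ and $(1+3\gamma)(1-1/k)\ge1+\gamma$. H\"older's inequality, \eqref{eq:rates} and Lemma~\ref{lem:mom} therefore give
\[
\E[V\nu]\le\|V\|_k\,r^{1-1/k}\le C(K+1/\delta)\delta^{1+\gamma}.
\]
Since $\Psi\le\Phi+\nu$, Lemma~\ref{lem:low} gives $\E[V\Psi]\le K\delta'+\epsilon+\E[V\nu]$. For small $\delta_0$, \eqref{eq:gap} now implies
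\begin{equation}\label{eq:VW}
\E|V-W|\le2K+2\epsilon/\delta,\qquad \E[V]\le2K+(\theta+1)/\delta.
\end{equation}

\subsection{Proving Theorem~\ref{thm:main}}
Let $\mathcal B$ be the union of the events in Theorem~\ref{thm:ssc} over $U=K,2K,4K,\dots$. Then $\Prob(\mathcal B)\le CK^{-2}$. The smallest such $U$ with $V\le U$ is at most $K+2V$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:mom},
\begin{align*}
\E\sum_i\left|Q_i-\frac V{\theta N}\right|
&\le\epsilon(K+2\E[V])+\|X+V/\theta\|_2\,\Prob(\mathcal B)^{1/2}\\
&\le\epsilon(K+2\E[V])+\frac CK\left(K+\frac1\delta\right).
\end{align*}
For small $\delta_0$ we have $C/K\le\epsilon$ and $K\le LN+\epsilon/\delta$. Together with \eqref{eq:VW}, this gives
\[
\E\sum_i\left|Q_i-\frac W{\theta N}\right|\le(2B+12)\frac\epsilon\delta+5LN.
\]
The pooled system is admissible with $N=1$, and it has the same $W$, because $W$ depends only on the input. Hence $\E|X^*-W/\theta|\le(2B+12)\epsilon/\delta+5L$. Adding the two bounds and renaming $\epsilon$ proves the theorem for $\delta\le\delta_0$. For $\delta>\delta_0$, Lemma~\ref{lem:env} and \eqref{eq:geom} give $\E[X]+\E[X^*]\le CN$, which suffices. \qed

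\subsection{Proving Corollary~\ref{cor:main}}
Since $\E[X^*]=\lambda/\delta$ and $\lambda\ge1/2$, Theorem~\ref{thm:main} gives
\[
\left|\bar T-\frac1{N\delta}\right|\le\frac{2\epsilon}{N\delta}+2C.
\]
This proves the first claim in (i). Taking $\epsilon=1/4$ and using $\bar T\ge1$ proves (ii). By symmetry among the servers, $\E|N\delta Q_i-\delta X^*|\le\epsilon+CN\delta$ for each $i$. By \eqref{eq:geom}, $\delta X^*\Rightarrow\mathbf e$ as $\delta\to0$, which completes (i). \qed

\section{Conclusions and Discussions}
JSQ with PS servers inherits the insensitivity of a single PS queue as the spare capacity $N(1-\lambda)$ tends to zero. The variance of the job size affects both the workload and the mean remaining work per job, and Theorem~\ref{thm:ssc} shows that the two effects cancel.

Two questions are left open. One is whether insensitivity is exact in the limit $N\to\infty$ with $N(1-\lambda)$ fixed. There each server holds only a bounded number of jobs, so the term $N$ in \eqref{eq:jsq} is no longer negligible. The other is whether Theorem~\ref{thm:main} holds when the variance is infinite. The proof of Lemma~\ref{lem:env} uses only $\E[S^{1+\gamma}]<\infty$, so the mean response time is finite under that weaker condition, but the bound it gives is too coarse to identify a limit.

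\begin{thebibliography}{99}
\bibitem{BJP} T.~Bonald, M.~Jonckheere and A.~Prouti\`ere. Insensitive load balancing. \emph{Proc. ACM SIGMETRICS/Performance}, 2004.
\bibitem{Bramson98} M.~Bramson. State space collapse with application to heavy traffic limits for multiclass queueing networks. \emph{Queueing Systems} 30, 1998.
\bibitem{Bramson11} M.~Bramson. Stability of join the shortest queue networks. \emph{Ann. Appl. Probab.} 21:1568--1625, 2011.
\bibitem{BLP} M.~Bramson, Y.~Lu and B.~Prabhakar. Randomized load balancing with general service time distributions. \emph{Proc. ACM SIGMETRICS}, 2010.
\bibitem{ES} A.~Eryilmaz and R.~Srikant. Asymptotically tight steady-state queue length bounds implied by drift conditions. \emph{Queueing Systems} 72, 2012.
\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.
\bibitem{FS} G.~J.~Foschini and J.~Salz. A basic dynamic routing problem and diffusion. \emph{IEEE Trans. Commun.} 26, 1978.
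\bibitem{Gromoll} H.~C.~Gromoll. Diffusion approximation for a processor sharing queue in heavy traffic. \emph{Ann. Appl. Probab.} 14, 2004.
\bibitem{GXD} J.~Guang, Y.~Xu and J.~G.~Dai. Steady-state convergence of the continuous-time routing system with general distributions in heavy traffic. arXiv:2405.10876.
\bibitem{GHSW} V.~Gupta, M.~Harchol-Balter, K.~Sigman and W.~Whitt. Analysis of join-the-shortest-queue routing for web server farms. \emph{Performance Evaluation} 64:1062--1081, 2007.
\bibitem{GW} V.~Gupta and N.~Walton. Load balancing in the nondegenerate slowdown regime. \emph{Operations Research} 67, 2019.
\bibitem{Kelly} F.~P.~Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.
\bibitem{LSZ} A.~Lambert, F.~Simatos and B.~Zwart. Scaling limits via excursion theory: interplay between Crump--Mode--Jagers branching processes and processor-sharing queues. \emph{Ann. Appl. Probab.} 23, 2013.
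\bibitem{LGY} X.~Liu, K.~Gong and L.~Ying. Large-system insensitivity of zero-waiting load balancing algorithms. arXiv:2202.07971.
\bibitem{SAK} J.~Selen, I.~Adan and S.~Kapodistria. Approximate performance analysis of generalized join the shortest queue routing. arXiv:1509.05533.
\end{thebibliography}

\appendix
\section{Proof of the Lemmas for Theorem~\ref{thm:ssc}}\label{app:one}

\subsection{Proof of Lemma~\ref{lem:env}}
Let $z\ge R_0$, with $C_0$ large, and put $b(t)=z/2+t^\beta\le z(1+t/z)^\beta$. If $Z>z$, then $N+X(-t)\ge b(t)$ at some time $-t\le0$. Take the earliest such time within one busy period of the whole system. By \eqref{eq:jsq}, a job of size $S$ that arrived at $-\tau$ and is present at $-t$ has been served at rate at least $1/b(\tau)$. Hence $\tau-t\le Sb(\tau)$.

Put $n=\lfloor t\rfloor$, $b_n=b(n)$ and $\sigma=\tau-n$. Then $0\le\sigma\le1+S(b_n+\sigma^\beta)$. This forces $\sigma\le\max\{2(1+Sb_n),(2S)^{1+\gamma}\}$, and substituting back gives
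\[
0\le\sigma\le Sb_n+Cb_n^\beta(1+S)^{1+\gamma}.
\]
For fixed $n$, the number of jobs whose arrival time and size satisfy this inequality is Poisson. Its mean is at most $\lambda b_n+Cb_n^\beta\le(1-\delta/2)b_n$. For our value of $n$, that number is at least $X(-t)\ge b_n-N\ge(1-\delta/4)b_n$. Bernstein's inequality and a union bound give
\[
\Prob(Z>z)\le\sum_{n\ge0}e^{-\delta^2b_n/32}\le\sum_{n\ge0}e^{-b_n^{\gamma/3}/32}\le C_kz^{-k},
\]
where we used $b_n\ge\delta^{-2-\gamma}$.

For the second claim, let $z\ge4N$ and $z_n=z((n+3)/4)^\beta$. If $Z>z$, then $X(-t)>3z_n/4$ for some $n\ge1$ and some $t\in[(n-1)z/4,nz/4]$. Either $X(-nz/4)>z_n/4$, or more than $z_n/2$ jobs arrive in the corresponding interval of length $z/4$. By stationarity,
\[
\Prob(Z>z)\le\sum_{n\ge1}\left(\Prob(X>z_n/4)+e^{-z_n/12}\right).
\]
Multiplying by $kz^{k-1}$ and integrating gives $\E[Z^k]\le(4N)^k+C_k(\E[X^k]+1)\sum_nn^{-\beta k}$. The sum is finite because $\beta k>1$. \qed

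\subsection{Proof of Lemma~\ref{lem:long}}
Let $\Pi(z)$ count the long jobs with $-z(4S_j)^{1+\gamma}\le t_j\le0$. By \eqref{eq:tail}, $\Pi$ is a Poisson process of rate at most $r$. Thus $e^{\Pi(z)-2rz}$ is a supermartingale, and $\Gamma=\sup_{z\ge0}(\Pi(z)-2rz)$ has the stated tail.

Consider a long job of size $S>y\ge1$ that arrived at $-\tau$ and is present at some time in $[-t,0]$. If $\tau\le2t$, it is counted by $\Pi(2t)$. Otherwise \eqref{eq:jsq} gives $\tau/2\le\tau-t\le SZ(1+\tau/Z)^\beta$. This implies $\tau\le Z(4S)^{1+\gamma}$, so the job is counted by $\Pi(Z)$. The number of such jobs is therefore at most $\Pi(\max\{Z,2t\})\le\Gamma+2rZ+4rt$. \qed

\subsection{Proof of Lemma~\ref{lem:short}}
We first bound $R=M(-t)$ for $t\ge0$. Assume $R>0$ and put $s=t+R/4$. Call a job \emph{original} if it is short and present at time $-s$. Let $J_i$ count the other jobs present at server $i$ at some time in $[-s,-t]$. These are long jobs present at $-s$ or later arrivals, so the hypotheses give
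\[
J:=\sum_iJ_i\le R/4+3U+3cs.
\]
Server $i$ has at least $R/N$ jobs at time $-t$. It therefore has at least $R/N-J_i$ original jobs, and at most $J_i$ others, throughout $[-s,-t]$. The original jobs receive at least the fraction $1-NJ_i/R$ of its speed. In total they are served at rate at least $1-J/R$ for a time $R/4$. By \eqref{eq:work} and \eqref{eq:input},
\[
(R-J)/4\le V(-s)\le2U+cs.
\]
Hence $R\le R/4+11U+7cs\le R/2+11U+7ct$, that is, $M(-t)\le22U+14ct$.

Now let a short job arrive at $-\tau$ and be present at $-t$. By \eqref{eq:jsq} and $14cS_j\le1/2$,
\[
\tau-t\le S_j(23U+14c\tau)\le S_j(23U+14ct)+(\tau-t)/2.
\]
So $\tau-t\le S_j(46U+t/y)$, which is at most $47US_j$ when $t\le yU$. \qed

\subsection{Proof of Lemma~\ref{lem:max}}
It suffices to prove the conclusion along a subsequence of every subsequence, so we pass to subsequences freely. Put $x_n=X/U_n$ and $v_n=V/U_n$. In the rescaled time, a job at server $i$ is served at rate $U_n/Y_i$, and the total service rate is at most $U_n$.

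\medskip\noindent\textbf{Preliminaries.}
By (R1) and (R2), uniformly for $s\le t$ in a bounded set,
\begin{equation}\label{eq:mono}
x_n(t)\le x_n(s)+(t-s)+o(1),\qquad v_n(t)\ge v_n(s)-o(1).
\end{equation}
By (R1)--(R3), $\limsup_nx_n(t)\le47$ for each $t$, and $v_n(t)$ is bounded. Also $\E[(1+S)(T_0+47S-T)^+]\to0$ as $T\to\infty$, so the same conditions give the following property.
\begin{itemize}
\item[(P1)] For each $T_0\ge0$ and $\eta>0$ there is $T>T_0$ such that, for large $n$, at most $\eta U_n$ jobs arrive before $-T$ and are still present at $-T_0$. The short jobs among them have total size at most $\eta U_n$.
\end{itemize}

Pass to a subsequence along which the supremum of $x_n$ over every interval with rational endpoints converges. Define the \emph{profile} $x(t)$ as the infimum of these limits over the intervals that are neighborhoods of $t$ in $(-\infty,0]$. The profile is upper semicontinuous and bounded by $47$. For each $t$ there are times $t_n\to t$ with $x_n(t_n)\to x(t)$. By compactness and \eqref{eq:mono}, for each compact interval $J$ and each $\zeta>0$,
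\begin{equation}\label{eq:profile}
\limsup_n\,\sup_Jx_n\le\sup_Jx,\qquad \liminf_n\,\inf_{t\in J}x_n(t-\zeta)\ge\inf_Jx-\zeta.
\end{equation}

Let $u=\sup x$, and assume that $v_n(-1)\to w$. Let $\mathcal C$ be the class of regular sequences that have a profile bounded by $u$ and satisfy $\limsup_nv_n(-1)\le w$. We require the same $G$, and the same number of servers in the case where $N_n$ is constant. By \eqref{eq:mono}, moving the time origin backward and passing to a subsequence preserves $\mathcal C$. By \eqref{eq:profile}, this operation translates the profile. Every member of $\mathcal C$ satisfies (P1), \eqref{eq:mono} and \eqref{eq:profile}. By \eqref{eq:jsq}, it also has the following property.
\begin{itemize}
\item[(P2)] For each $u'>u$, each $T$ and all large $n$, a server that has an arrival in $[-T,t]$ satisfies $Y_i(t)\le u'U_n$. In particular, jobs that arrive in $[-T,0]$ are always served at rate at least $1/u'$.
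\end{itemize}
Steps 1--4 prove that $w\ge\theta u$. This is trivial if $u=0$, so in these steps we assume $u>0$.

\medskip\noindent\textbf{Step 1: A peak forces jobs to survive.}
Take a member of $\mathcal C$ with $x(b)=u$. Let $s_0>0$ be in the support of $G$, and put $a=b-us_0$. Let $I$ be a nonempty open interval with closure in $(a,b)$, let $g>0$, and let $b'<b$. We claim that, for all large $n$, some job arrives during $I$, has size less than $s_0+g$, and departs after $b'$.

Choose $\kappa\in(0,g)$ with $u\kappa<\inf I-a$. The open set $O=I\times(s_0-\kappa,s_0+\kappa)$ has mass $\mu=\xi_G(O)>0$. We may increase $b'$ so that $b'>\sup I$ and $b-b'<\mu/4$. Put $u'=u+\mu/4$ and
\[
\Lambda=\{(t,s):\ t\le b'\le t+u's\}.
\]
Then $\xi_G(\Lambda)=u'$. Also $O\subset\Lambda$, because $b-t<u(s_0-\kappa)<us$ on $O$. By (P1), (P2) and (R2), all but at most $\mu U_n/4$ of the jobs present at $b'$ are short and lie in $\Lambda$. Suppose that, along a subsequence, no job in $O$ is present at $b'$. Along it,
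\[
\limsup_nx_n(b')\le\mu/4+u'-\mu=u-\mu/2.
\]
But \eqref{eq:profile} gives $\liminf_nx_n(b')\ge u-(b-b')>u-\mu/4$. This proves the claim.

\medskip\noindent\textbf{Step 2: Peaks propagate backward.}
In the setting of Step 1, we show that $x(a)=u$. If $N_n=N$ is constant, we also show that $x=u$ on $[a,a+\zeta]$ for some $\zeta>0$.

Call $J=[d,d+2\ell]\subset[a,b)$, with $\ell>0$, a \emph{dip} if $\sup_Jx<u$. For a dip, choose $u_J\in(\sup_Jx,u)$ and put
\[
g_J=\frac\ell4\left(\frac1{u_J}-\frac1u\right)>0.
\]
Say that $J$ \emph{accelerates} a job if three conditions hold: the job has size less than $s_0+g_J$; it arrives in $(a,a+ug_J)$ and no later than $d+\ell$; and its server has an arrival in $[d,d+\ell]$.

By \eqref{eq:jsq} and \eqref{eq:profile}, for large $n$ that server serves each of its jobs at rate at least $1/u_J$ during $[d+\ell,d+2\ell]$. At other times (P2) applies. If the job were still present at $b'\in(d+2\ell,b)$, it would have received at least
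\[
\frac{b'-a-ug_J}{u'}+4g_J
\]
units of service. This tends to $s_0+3g_J$ as $b'\uparrow b$ and $u'\downarrow u$. Hence there is $b_J<b$ such that, for large $n$, every job accelerated by $J$ has left by time $b_J$.

If $x(a)<u$, upper semicontinuity gives a dip $J=[a,a+2\ell]$. Apply Step 1 with $I\subset(a,a+\min\{\ell,ug_J\})$, $g=g_J$ and $b'=b_J$. The job it produces is accelerated by $J$ and departs after $b_J$, a contradiction. So $x(a)=u$.

Now let $N_n=N$, and suppose that $x$ is not identically $u$ on any interval $[a,a+\zeta]$. Then every interval $(a,a+\zeta)$ contains a dip. Choose dips $J_1,\dots,J_{N+1}\subset(a,b)$ successively, so that for all $l<m$ the dip $J_m$ lies to the left of $J_l$ and inside $(a,a+ug_{J_l})$. By Step 1, for large $n$ and each $m$, there is a job that arrives in the first half of $J_m$, has size less than $s_0+\min_lg_{J_l}$, and departs after $\max_lb_{J_l}$. Two of these $N+1$ jobs, with indices $l<m$, are at the same server. Then $J_l$ accelerates the job with index $m$, again a contradiction.

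\medskip\noindent\textbf{Step 3: There are arbitrarily long plateaus.}
Let $\mathcal L$ be the set of $\ell\ge0$ such that some member of $\mathcal C$ has $x=u$ on $[-\ell,0]$.

Suppose that for each $m$ some member has $x\ge u-1/m$ on $[-\ell_m,0]$, where $\ell_m\to\ell<\infty$. From the $m$th member, select a term so far out that:
\begin{itemize}
\item $N_n/U_n\le1/m$, and $|\xi_n(f_l)-\xi_G(f_l)|\le1/m$ for $l\le m$;
\item at most $U_n/m$ long jobs are present during $[-m,0]$, and (R3) holds with $T=m$;
\item $v_n(-1)\le w+1/m$, and $x_n\le u+1/m$ on $[-m,0]$;
\item $x_n\ge u-3/m$ on $[-\ell_m-1/m,-1/m]$, which is possible by \eqref{eq:profile}.
\end{itemize}
A subsequence of the selected terms is a member of $\mathcal C$ with $x=u$ on $[-\ell,0]$. This shows that $\mathcal L$ is closed. It also shows that $0\in\mathcal L$, since we can move the origin of the original sequence to points where $x\ge u-1/m$.

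Suppose that $N_n$ is constant. If $x=u$ on $[-\ell,0]$, Step 2 gives $x=u$ on $[-\ell-us_0,-us_0+\zeta]$ for some $\zeta>0$, so $\ell+\zeta\in\mathcal L$. Thus $\mathcal L$ is nonempty, closed and has no largest element. It is therefore unbounded.

Suppose instead that $G$ has a density. The positive part of its support has positive Lebesgue measure. By Steinhaus's theorem, the sums of two of its points contain an interval, so the finite sums contain a half-line. Starting from $x(0)=u$ and iterating Step 2, we get $x=u$ on a half-line. Again $\mathcal L$ is unbounded.

\medskip\noindent\textbf{Step 4: A long plateau determines the workload.}
Take a member of $\mathcal C$ with $x=u$ on $[-\ell-1,0]$. By \eqref{eq:profile}, $x_n\to u$ uniformly on $[-\ell-1,-1]$. Fix $u'>u$ and $\eta>0$, and take $T$ from (P1) with $T_0=\ell+1$.

At a time $t\in[-\ell-1,-1]$, at least $(x_n(t)-\eta)U_n$ of the jobs present arrived at or after $-T$. By (P2), each is served at rate $1/u'$ plus a nonnegative excess. The total service rate is at most $U_n$, so these excesses add up to at most $U_n(1-(x_n(t)-\eta)/u')$. Consider a short job that arrives in $(-\ell-1,-1]$. Its remaining size at time $-1$ is at least $(S_j-|t_j+1|/u')^+$ minus the excess service it has received. Summing over these jobs,
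\[
v_n(-1)\ge\int_{-\ell-1<t\le-1}\left(s-\frac{|t+1|}{u'}\right)^+\xi_n(dt,ds)-\int_{-\ell-1}^{-1}\left(1-\frac{x_n(t)-\eta}{u'}\right)dt.
\]
Let $n\to\infty$, and then $u'\downarrow u$ and $\eta\downarrow0$. We obtain $w\ge\int_0^\ell\E[(S-t/u)^+]\,dt$. By Step 3 we may let $\ell\to\infty$, which gives $w\ge\theta u$.

\medskip\noindent\textbf{Step 5: The workload determines the queues.}
Return to the original sequence. Take any convergent sequence of times $\tau_n\in[-1,0]$, and move the origin of the $n$th path to $\tau_n$. Properties (R1), (P1) and (P2) continue to hold. By \eqref{eq:mono}, $\liminf_nv_n(0)\ge w\ge\theta u$.

Fix $u'>u$, and put $\hat S_j=(S_j-|t_j|/u')^+$ for each short job with $t_j\le0$. By (R1), $\sum_j\hat S_j/U_n\to\theta u'$. By (P1) and (P2), the remaining size of each short job is at most $\hat S_j$, apart from jobs whose total size is an arbitrarily small multiple of $U_n$. It follows that $\limsup_nv_n(0)\le\theta u'$, and hence $v_n(0)\to\theta u$. It also follows that
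\[
\limsup_n\frac1{U_n}\sum_{j\text{ departed by time }0}\hat S_j\le\theta(u'-u).
\]
For $\zeta>0$, the number of jobs with $\hat S_j>\zeta$ is $(u'\E[(S-\zeta)^+]+o(1))U_n$. Therefore
\[
\liminf_nx_n(0)\ge u'\E[(S-\zeta)^+]-\theta(u'-u)/\zeta.
\]
Letting $u'\downarrow u$ and then $\zeta\downarrow0$ gives $\liminf_nx_n(0)\ge u$.

By (P2), for large $n$ a server with $Y_i(0)>u'U_n$ holds only jobs that arrived before $-T$. Since $T$ and $u'>u$ are arbitrary, (P1) gives $\sum_i(Q_i(0)-uU_n/N_n)^+=o(U_n)$. Hence
\[
\sum_i\left|Q_i(0)-\frac{uU_n}{N_n}\right|=2\sum_i\left(Q_i(0)-\frac{uU_n}{N_n}\right)^+-(x_n(0)-u)U_n=o(U_n).
\]
The times $\tau_n$ were arbitrary, so in the original time this estimate is uniform on $[-1,0]$. The choice $\tau_n=0$ gives $V(0)/U_n\to\theta u$, and the lemma follows. \qed

\section{Proof of the Lemmas for Theorem~\ref{thm:main}}\label{app:two}

\subsection{Proof of Lemma~\ref{lem:low}}
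Let $L\ge8B$ and $U=2^jK$ with $j\ge1$. Put $\ell=\lfloor U/(4\theta N)\rfloor$, so that $\ell\ge4$ and $\ell\ge U/(8\theta N)$. Define $D(t)=\sum_i(\ell-Q_i(t))^+$. Let $\mathcal A$ be the event that $U/2<V(0)\le U$ and the supremum in Theorem~\ref{thm:ssc} is at most $\epsilon U$.

On $\mathcal A$, a queue with $Q_i(t)\le\ell$ is at least $U/(4\theta N)$ below $V(0)/(\theta N)$. Hence, throughout $[-U,0]$,
\begin{equation}\label{eq:few}
\#\{i:Q_i(t)\le\ell\}\le4\theta\epsilon N\le\frac N{8h},\qquad D(t)\le\epsilon U\le\frac U8.
\end{equation}
Also, on $\mathcal A$, every server counted by $\Phi$ has $Q_i(0)\le\ell/2$. In case (A), \eqref{eq:few} shows that $\Phi=0$ on $\mathcal A$.

In case (B), use the filtration generated by the arrivals, routing decisions and departures. A job departs with intensity equal to its service rate times the hazard rate at its attained service. So each server has departure intensity at most $h/N$. Let $\tau$ be the first time $t\ge-U$ at which more than $N/(8h)$ servers have $Q_i(t)\le\ell$. Before $\tau$, the process $D$ increases by one at rate at most $1/8$. When $D>0$, every arrival decreases $D$ by one, and arrivals have rate $\lambda\ge1/2$. Thus, before $\tau$, the drift of $2^D$ is at most
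\[
\tfrac18\,2^D-\tfrac14(2^D-1)=\tfrac14-\tfrac18\,2^D.
\]
Apply Dynkin's formula to $e^{t/8}2^{D(t)}$ between the times $-U$ and $\min\{\tau,0\}$, on the event $\{D(-U)\le U/8\}$. By \eqref{eq:few}, this event contains $\mathcal A$, and $\tau>0$ on $\mathcal A$. Hence
\[
\E[2^{D(0)};\mathcal A]\le e^{-U/8}2^{U/8}+\frac14\int_{-U}^0e^{t/8}\,dt\le3.
\]
On $\mathcal A$ we have $D(0)\ge N\Phi\,\ell/2$. Since $N\Phi$ is an integer and $\ell\ge2$, this gives $N\Phi\le2^{D(0)-\ell/2}$.

In both cases, therefore, $\E[\Phi;\mathcal A]\le(3/N)2^{-U/(16\theta N)}$. Summing over $j$ and using Theorem~\ref{thm:ssc} with exponent $m+1$,
\[
\E[V^m\Phi;V>K]\le K^{m-1}\left(\frac{3K}N\sum_{j\ge1}2^{jm}\,2^{-2^jK/(16\theta N)}+\frac CK\right).
\]
Since $K\ge K/N\ge L$, the expression in parentheses is at most $\epsilon$ when $L$ is large. \qed

\subsection{Proof of Lemma~\ref{lem:mom}}
Let $R=\|V\|_k+K+1/\delta$, which is finite. Since $1/\theta\le2$, Theorem~\ref{thm:ssc} gives $\Prob(X>3U)\le\Prob(V>U)+CU^{-k-1}$ for $U\ge K$. Thus $\|X\|_k\le CR$. By Lemmas~\ref{lem:env} and~\ref{lem:long},
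\[
\|H\|_k\le\|\Gamma\|_k+2r\|Z\|_k\le C(1+rR).
\]
When $V>0$, a server that is not counted by $\Phi$ is busy and serves each job at rate at most $16\theta/V$. Hence $\Psi\le\Phi+16\theta H/V$. By \eqref{eq:rates}, Lemma~\ref{lem:low} and H\"older's inequality,
\[
\E[V^k\Psi]\le\delta'K^k+K^{k-1}+16\theta R^{k-1}\|H\|_k.
\]
For $l\ge2$ we have $\E[(S')^l]\le2\theta y^{l-2}\le2\theta R^{l-2}$. So \eqref{eq:drift} with $m=k$ gives $\E[V^k]\le K^k+CR^{k-1}(1+rR)/\delta$. Therefore
\[
R^k\le CR^{k-1}(K+1/\delta)+C(r/\delta)R^k.
\]
Since $r/\delta=16B\delta^{3\gamma}$, the last term is at most $R^k/2$ when $\delta_0$ is small. Then $R\le C(K+1/\delta)$, which proves the lemma. \qed

\end{document}
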